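\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{A $\nu$ clock for the first supernovae:\\
from the first galaxies to the lightest neutrino mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excess of UV-bright galaxies found by JADES can be explained if a light scalar keeps the electron neutrino mixed with an eV-scale sterile neutrino, and thereby stops core-collapse supernovae, until $z\simeq14$.
In the model of Yin \emph{et al.}\ this epoch is put in through a scalar potential of free height, some $10^{10}$ times smaller than its own one-loop correction.
We show that the potential is not needed.
If the sterile neutrinos have a small Majorana mass, the relic neutrinos alone turn the mixing on and later turn it off, at a redshift that is calculable from the neutrino masses and does not depend on the parameters of the scalar.
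An exact $Z_N$ symmetry can then cancel the vacuum potential, so that the mechanism is radiatively stable.
For a real neutrino mass matrix, the JADES epoch requires normal ordering and a lightest mass of $1.9$--$2.7\meV$, with $\sum m_\nu=61$--$62\meV$ and $m_{\beta\beta}\lesssim2\meV$.
The transition is free of the clumping instability of mass-varying neutrinos and leaves no domain walls.
With a coupling to photons it gives isotropic cosmic birefringence without an anisotropic counterpart.
Unlike the original model, ours does not address the Local Group.
\end{abstract}

\maketitle

\section{Introduction}
The JWST Advanced Deep Extragalactic Survey (JADES) counts more UV-bright galaxies at $z\gtrsim12$ than models with standard feedback predict~\cite{Whitler}.
Much of this feedback comes from core-collapse (CC) supernovae (SNe), which need neutrino heating to explode.
Resonant conversion of $\nu_e$ into a sterile state reduces the heating~\cite{Nunokawa}.
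In the simulations of Mori \emph{et al.}~\cite{Mori} the explosion fails when
\begin{equation}
X\equiv\delta m^2\sin2\theta\geq0.45\eV^2 ,
\label{eq:fail}
\end{equation}
where $\theta$ and $\delta m^2\ll100\eV^2$ are the active--sterile mixing angle and splitting.

Yin \emph{et al.}~\cite{Yin} recently connected these facts.
In their model a scalar controls $\theta$, and the relic neutrinos hold it at large mixing until their density has dropped enough for a vacuum potential, of height $V_{\rm top}$, to take over.
If the explosions resume at $z_1\simeq14$, the fit to JADES improves by $\Delta\chi^2=46$.

The potential is the weak point of this construction.
It leaves the epoch unexplained, since a change of $V_{\rm top}$ moves $z_1$ at will.
It is also unstable.
The loop of the sterile Dirac fermion, of mass $M$, contains the term
\begin{equation}
\delta V=\frac{X^2}{32\pi^2}\ln\frac{Q^2}{M^2},
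\label{eq:CW}
\end{equation}
with $Q$ the renormalization scale, and its coefficient is bounded from below by Eq.~(\ref{eq:fail}).
For the benchmark of Ref.~\cite{Yin} the coefficient is $2\times10^{-3}\eV^4$, or $6\times10^9\,V_{\rm top}$.
As noted there, a symmetry of the kind found by Hook~\cite{Hook} can cancel this term.
An exact symmetry, however, also forbids their potential, which must then be restored by a breaking term of just the right size.

Here we obtain the same history of the explosions with no potential. There are three results.
\begin{itemize}
\item The relic neutrinos can end the mixing by themselves, because $\nu_1$ and $\nu_2$ can push the scalar in opposite directions and become nonrelativistic at different times.
\item The epoch is then a function of the neutrino spectrum, Eq.~(\ref{eq:clock}). The JADES value selects the mass ordering and the lightest mass.
\item An exact symmetry can protect the flatness of the potential. We bound its one-loop remainder, and show that the neutrino gas does not clump.
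\end{itemize}

The mechanism for star formation and the fit to JADES are those of Ref.~\cite{Yin}, and several other ingredients are known.
Relic neutrinos drive a scalar in models of mass-varying neutrinos~\cite{FNW,Plestid}, and their mass has been used to time late transitions~\cite{FHW,Amendola}.
The closest cosmology is the inverse symmetron~\cite{Baidya}, where, as in Ref.~\cite{Yin}, a bare potential sets the epoch.
That matter drives a flat field towards the minimum of its masses goes back to Ref.~\cite{DP}, and competing species were used in Ref.~\cite{BH} to relate the baryon and dark matter densities.
What we add is the competition between neutrino mass eigenstates and the clock that it provides.

\section{Model}
We keep the fields of Ref.~\cite{Yin}, a periodic scalar $\phi=fu$ and two singlet fermions $N_R$ and $S_L$.
We remove the potential and give $S_L$ a Majorana mass $\mu\ll M$, as in the inverse seesaw~\cite{MV}:\footnote{Ref.~\cite{Yin} remarks that such a mass would make the active neutrinos heavier, and omits it. With opposite CP parities it makes some heavier and some lighter.}
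\begin{align}
\mathcal L\supset{}&\tfrac12(\partial\phi)^2-\Big[M\bar S_LN_R+\tfrac12\mu\,\overline{S_L^c}S_L\nonumber\\
&\qquad+y_0\sin u\,\bar L\tilde HN_R+\mathrm{h.c.}\Big].
\label{eq:L}
\end{align}
Here $L$ is the electron doublet and $\tilde H$ the conjugate Higgs doublet.
The Dirac mass is $m_D=m_0\sin u$, with $m_0=y_0v/\sqrt2$, and $\tan\theta=m_D/M$.
We measure the mixing by
\begin{equation}
x\equiv\mu\frac{m_D^2}{M^2}=x_0\sin^2u,\qquad X^2=\frac{4M^4}{\mu}\,x .
\label{eq:x}
\end{equation}

The active neutrinos have their own Majorana mass matrix $\mm$.
We assume that it is real in a basis in which $M$, $y_0$ and $\mu>0$ are real.
This follows from CP conservation, and also from muon--tau reflection symmetry~\cite{HS}, which allows a maximal Dirac phase.
Its eigenvalues are $\lambda_i=\eta_im_i$, with CP parities $\eta_i=\pm1$.
With the mixing on, it becomes (Sec.~\ref{sec:thermal})
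\begin{equation}
\mm(x)=\mm+xD,\qquad D=P-\frac{P\mm+\mm P}{2\mu},
\label{eq:mx}
\end{equation}
where $P$ projects on $\nu_e$. To first order, $\lambda_i$ shifts by $xd_i$, with
\begin{equation}
d_i=w_i\Big(1-\frac{\lambda_i}{\mu}\Big),\qquad w_i=|U_{ei}|^2 .
\end{equation}
We take $\mu\geq0.2\eV$, so that $d_i\simeq w_i$.
We use $w_i=(0.6757,\,0.3021,\,0.0222)$, $\Delta m^2_{21}=75\meV^2$ and $\Delta m^2_{31}=2510\meV^2$~\cite{osc}.

To protect the flat direction we follow Ref.~\cite{Hook}.
There are $N$ copies of the Standard Model and of the singlets, with $N$ odd, and copy $k$ couples to $\sin(u+2\pi k/N)$.
The exact $Z_N$ symmetry removes every $u$-dependent vacuum term below order $y_0^{2N}$.
For $N=9$ the remainder shifts the epoch by less than $0.01$ in redshift (Sec.~\ref{sec:vacuum}).
We assume that only our copy is populated.
This asymmetry must come from the state, for example from one inflaton per copy of which only ours is displaced, since a breaking in the Lagrangian can spoil the cancellation~\cite{Delaunay}.

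The parameters have separate roles.
The lightest mass $m_1$ sets the epoch, $M^4/\mu$ sets the width of the transition, and $f$ sets how closely the field follows its minimum.
The range $x_0$ has only to exceed the values of $x$ that are reached.
Table~\ref{tab:bench} gives a benchmark.

\begin{table}[t]
\caption{\label{tab:bench}Benchmark and constraints.}
\begin{ruledtabular}
\begin{tabular}{p{0.29\columnwidth}p{0.65\columnwidth}}
\multicolumn{2}{l}{\textit{Benchmark}}\\ \hline
Sterile pair & $M=3.85\eV$, $\mu=0.3\eV$, $y_0=1.6\times10^{-12}$ ($x_0=1.5\meV$)\\
Scalar & no potential, $N=9$, $f=10^{10}$--$2\times10^{14}\GeV$\\
Neutrinos & $m_1=2.02\meV$, $\eta_i=(+,-,+)$\\
Initial field & uniform, $u_{\rm in}\sim10^{-4}$\\ \hline
\multicolumn{2}{l}{\textit{Constraints}}\\ \hline
Laboratory, SN~1987A & $\sin^22\theta\simeq1.4\times10^{-10}\,(f/10^{11}\GeV)$ today\\
Nucleosynthesis & sterile fraction $\sim10^{-6}$\\
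Clumping & linearly stable (Sec.~\ref{sec:stab})\\
Domain walls & none\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Cosmological history}
\subsection{Relic neutrinos and the early Universe}
The relic neutrinos have the distribution $F(p/T)$, with $F(q)=1/(e^q+1)$, $T=T_0(1+z)$ and $T_0=0.1676\meV$.
We neglect the sub-per-cent differences between flavours.
Each mass eigenstate has density $n=112(1+z)^3\,\mathrm{cm}^{-3}$ and follows the slow field adiabatically.
The potential of the scalar is therefore their energy density,
\begin{equation}
W(x,T)=2\sum_i\int\!\frac{d^3p}{(2\pi)^3}F(p/T)\sqrt{p^2+\lambda_i(x)^2}.
\label{eq:W}
\end{equation}
It is strictly convex in $x$ (Sec.~\ref{sec:thermal}), so it has a single minimum $x_*(T)$ in $[0,x_0]$.
The mixing is on exactly when the slope at $x=0$ is negative. This slope is $nA$, with
\begin{equation}
A(T)=\sum_i\eta_id_i\,h(m_i/T),
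\label{eq:A}
\end{equation}
where $h(m/T)$ is the average of $m/E$ over the distribution.
The function $h(y)$ rises from $0.456\,y$ at small $y$ to $1$ at large $y$.

Let $\eta_1=+$ and $\eta_2=-$, so that the mixing makes $\nu_1$ heavier and $\nu_2$ lighter.
While both are relativistic they are weighted by their masses, and $\nu_2$ can win.
Once both are slow they are weighted only by their $\nu_e$ content, and $\nu_1$ wins.
Precisely, if
\begin{equation}
\sum_i\eta_id_im_i<0<\sum_i\eta_id_i ,
\label{eq:cond}
\end{equation}
then $A$ changes sign exactly once (Sec.~\ref{sec:thermal}).
The mixing is on above, and off below, the temperature $T_c=T_0(1+z_c)$ at which
\begin{equation}
d_1h\Big(\frac{m_1}{T_c}\Big)=d_2h\Big(\frac{m_2}{T_c}\Big)-\eta_3d_3h\Big(\frac{m_3}{T_c}\Big).
\label{eq:clock}
\end{equation}
This is our main result.
It contains none of $f$, $y_0$ and $M$, and $\mu$ enters only through the corrections $m_i/\mu$.
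Roughly, it says that $h(m_1/T_c)\simeq\tan^2\theta_{12}\,h(m_2/T_c)$.
For $m_1$ of a few meV this gives $T_c\simeq m_1$, which is the neutrino temperature at the time of the first galaxies.

As in Ref.~\cite{Yin}, we assume that the field starts near the symmetric point $u=0$, so that few sterile neutrinos are produced.
It stays there during nucleosynthesis and rolls to $x_*\simeq0.5\meV$ before recombination (Sec.~\ref{sec:motion}).
It never crosses a maximum of $W$, and no walls form.
Near the end of the mixed phase the minimum returns continuously to zero,
\begin{equation}
x_*\simeq0.40\,(T-T_c).
\label{eq:slope}
\end{equation}

Mass-varying neutrinos that hold a scalar at its minimum usually collapse into nuggets~\cite{AZK,BjH}.
Here they do not.
The still fast $\nu_1$, together with the repulsion between the levels $\lambda_1>0$ and $\lambda_2<0$, stiffens the potential by more than the clustering of $\nu_2$ softens it (Sec.~\ref{sec:stab}).

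\subsection{First galaxies}
We use the fraction $S$ of standard CC-SN feedback defined in Ref.~\cite{Yin}.
It interpolates linearly through $S=0$, $0.43$, $0.82$, $0.93$ and $1$ at $|X|=0.45$, $0.26$, $0.15$, $0.09$ and $0.05\eV^2$, so that $S=1/2$ at $0.24\eV^2$.
In their benchmark, which is close to the best fit to JADES, the explosions resume at $z_1=13.9$ and $S=1/2$ at $z_{1/2}=13.1$.

These two epochs fix $m_1$ and $M$.
Since $X^2\propto z-z_c$ near the transition,
\begin{equation}
\frac{z_{1/2}-z_c}{z_1-z_c}=\Big(\frac{0.24}{0.45}\Big)^2,\qquad z_c=12.8 .
\end{equation}
Equation~(\ref{eq:clock}) then gives $m_1=2.02\meV$ for the benchmark.
At $z_1$ the minimum is $x_*=0.069\meV$, and Eq.~(\ref{eq:x}) gives $M=3.85\eV$.
The minimum stays above this value at all earlier times, so the explosions fail throughout the era of the first stars.
The splitting, $15\eV^2$, lies in the range of validity of Eq.~(\ref{eq:fail}), although it is four times the largest one simulated (Sec.~\ref{sec:local}).

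The history of Ref.~\cite{Yin} also has a tail, with $S=0.9$ at $z=11.3$ and $0.98$ at $z=8.1$, because the field oscillates after the transition.
In our model the oscillation is (Sec.~\ref{sec:motion})
\begin{equation}
\langle x\rangle\simeq0.20\meV\,\frac{H_c}{\omega}\Big(\frac{1+z}{1+z_c}\Big)^3,\quad
\omega^2=\frac{2nx_0A}{f^2},
\label{eq:ring}
\end{equation}
where $H_c$ is the Hubble rate at $z_c$.
For $f\lesssim10^{13}\GeV$ it hardly affects $S$.
For $f=1.6\times10^{14}\GeV$ the field passes the transition at the same rate as in Ref.~\cite{Yin}, and lags the minimum by up to a few tenths in redshift.
Equation~(\ref{eq:ring}) then gives amplitudes $|X|=0.15\eV^2$ at $z=11.3$ and $0.084\eV^2$ at $z=8.1$.
The period averages are $S\simeq0.9$ and $0.98$, so the tail is reproduced as well.

We have not recomputed the luminosity functions.
They depend on the particle physics only through $S(z)$, and Ref.~\cite{Yin} found that the fit is set by $z_1$ and is insensitive to the other parameters.
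We therefore expect that fit to carry over, together with its caveats: it depends on the feedback law, and not every survey prefers it.

\subsection{The Universe today}
Today $A=0.35$, and the relic neutrinos hold the mixing at zero.
The residual mixing from Eq.~(\ref{eq:ring}) is far below laboratory and SN limits (Table~\ref{tab:bench}).
Neither the neutrinos gathered in galaxy clusters nor those in a SN core displace the field appreciably (Sec.~\ref{sec:local}).

Since there are no walls, the bound on their tension used in Ref.~\cite{Yin} does not apply.
For the same reason we lose the explanation proposed there for the star formation of the Local Group, which needs a wall crossing with a probability of order $1\%$.

\section{Predictions}
\paragraph*{Neutrino masses.}
For $\mu\geq0.2\eV$ and $\sum m_\nu<0.12\eV$~\cite{Planck}, the mixing can end at $z_c=12.8$ and be off today only if the ordering is normal, $\eta_1=+$ and $\eta_2=-$ (Sec.~\ref{sec:thermal}).
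Equation~(\ref{eq:clock}) then has one solution for each $\eta_3$ (Table~\ref{tab:m1}), and
\begin{equation}
m_1=1.9\text{--}2.7\meV,\qquad \sum m_\nu=61\text{--}62\meV .
\end{equation}
The result is stable.
Raising $z_c$ by one raises $m_1$ by $0.08$--$0.12\meV$, and raising $\sin^2\theta_{12}$ by $0.01$ raises it by about $0.15\meV$.

The sum is below the limit of $64\meV$ from DESI and the cosmic microwave background (CMB)~\cite{DESI}, though too close to the minimum of $59\meV$ to be distinguished from it soon.
The model is easier to refute.
An inverted ordering, a larger sum, or neutrinoless double-beta decay with $m_{\beta\beta}\gtrsim3\meV$ would each exclude it.
In Ref.~\cite{Yin}, by contrast, a change of the masses is absorbed by $V_{\rm top}$.

\begin{table}[t]
\caption{\label{tab:m1}Solutions of Eq.~(\ref{eq:clock}) for $z_c=12.8$, in meV. The rows $\mu=\infty$ drop the corrections $m_i/\mu$. All rows satisfy Eq.~(\ref{eq:cond}).}
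\begin{ruledtabular}
\begin{tabular}{ccccc}
$\eta_3$ & $\mu$ [eV] & $m_1$ & $\sum m_\nu$ & $m_{\beta\beta}$\\ \hline
$+$ & 0.2 & 2.09 & 61.1 & 0.2\\
$+$ & 0.3 & 2.02 & 61.1 & 0.2\\
$+$ & $\infty$ & 1.88 & 60.9 & 0.3\\
$-$ & 0.2 & 2.67 & 61.9 & 2.0\\
$-$ & 0.3 & 2.58 & 61.8 & 2.1\\
$-$ & $\infty$ & 2.41 & 61.6 & 2.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Supernovae.}
As in Ref.~\cite{Yin}, neutrino-driven explosions begin at $z\simeq14$.
After the transition they are normal everywhere.
Finding one of the shells with fewer CC SNe predicted there would therefore favour that model over ours.

\section{Cosmic birefringence}
A coupling $c_\gamma(\alpha/4\pi)\,u\,F_{\mu\nu}\tilde F^{\mu\nu}$ in each copy respects the $Z_N$ symmetry and generates no potential.
It rotates linear polarization by $c_\gamma\alpha/2\pi$ times the change of $u$ between emission and detection~\cite{CFJ}.
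For $f\lesssim10^{13}\GeV$ the field has settled by recombination at $x_*=0.51\meV$, or $u=0.62$ for the benchmark, and today $u=0$. Hence
\begin{equation}
|\beta|=0.041^\circ\,|c_\gamma| .
\end{equation}
The value $0.277^\circ\pm0.057^\circ$ from ACT and Planck quoted in Ref.~\cite{Yin} corresponds to $|c_\gamma|=6.7\pm1.4$.
For larger $f$ the field still oscillates at recombination, and this number changes by a factor of order one.

The settled value of $u$ depends on the neutrino masses and hardly on the local temperature, so the rotation is the same in all directions.
In the benchmark of Ref.~\cite{Yin} the same mean angle comes with an anisotropic part of rms $0.19^\circ$.
Light scattered at $z<z_c$ is not rotated, which can be tested with the reionization signal~\cite{SN}.

\section{Conclusions}
The end of the sterile mixing that accounts for the JADES excess does not need a tuned vacuum energy.
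The relic neutrinos end it when the push of $\nu_1$ on the scalar overtakes that of $\nu_2$.
The resulting model is radiatively stable, has no domain walls, and turns the epoch of the first CC SNe into a determination of the lightest neutrino mass, about $2\meV$.
It assumes a real mass matrix, unpopulated mirror copies and a small initial field, and it relies on the SN simulations of Ref.~\cite{Mori}.
A simulation at $\delta m^2\simeq15\eV^2$ and a direct fit of our $S(z)$ to JADES are the next steps.

\clearpage
\onecolumngrid
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{table}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{The potential of the relic neutrinos}\label{sec:thermal}
\paragraph*{Mass matrix.}
The field $N_R$ pairs with $S'=\cos\theta\,S_L+\sin\theta\,\nu_e$, and the orthogonal combination replaces $\nu_e$ among the light states.
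The light block of the mass matrix is then $R\mm R+\mu\sin^2\theta\,P$, with $R=1-(1-\cos\theta)P$.
The light states couple to the heavy pair only through $S'$.
The $S'S'$ entry of the inverse heavy mass matrix vanishes, because $N_R$ has no Majorana mass, so there is no seesaw correction.
Expanding in $\theta$ gives Eq.~(\ref{eq:mx}), up to relative corrections of order $\theta^2$ and $\mu m_i/M^2$, both below $1\%$.
In the eigenbasis of $\mm$,
\begin{equation}
D_{ij}=\sqrt{w_iw_j}\,\Big(1-\frac{\lambda_i+\lambda_j}{2\mu}\Big).
\end{equation}

\paragraph*{Thermal functions.}
With $I=\int_0^\infty q^2F\,dq=1.803$ and $n=IT^3/\pi^2$, define
\begin{equation}
h(y)=\frac1I\int_0^\infty\!dq\,\frac{q^2F(q)\,y}{\sqrt{q^2+y^2}},\qquad
G(y)=\frac1I\int_0^\infty\!dq\,\frac{F(q)\,y^4}{(q^2+y^2)^{3/2}} .
\end{equation}
The function $h$ is odd, and $h'>0$ decreases with $|y|$.
Also $|h|\leq0.4562|y|$, and $h\simeq1-6.47/y^2+149/y^4$ for large $y$.
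The function $G$ increases with $|y|$, and $G\leq|y|\ln2/I=0.384|y|$.
The values needed below were obtained by hand with the trapezoidal rule (step $1/2$, with end corrections) and interpolation:
\begin{center}
\begin{tabular}{c|ccccccccc}
$y$ & 0.6 & 0.8 & 1.0 & 1.2 & 2.5 & 3.0 & 3.5 & 4.0 & 4.5\\ \hline
$h$ & 0.2458 & 0.3124 & 0.3717 & 0.4247 & 0.6573 & 0.7127 & 0.7564 & 0.7915 & 0.8199
\end{tabular}
\end{center}
and $G=0.145$, $0.187$ and $1.25$ at $y=0.873$, $1.02$ and $3.84$.

\paragraph*{Convexity.}
From now on $D_{ij}$ refers to the eigenbasis of $\mm(x)$, and $y_i=\lambda_i(x)/T$.
Perturbation theory gives $\lambda_i'=D_{ii}$ and $\lambda_i''=2\sum_{j\neq i}D_{ij}^2/(\lambda_i-\lambda_j)$. Differentiating Eq.~(\ref{eq:W}),
\begin{equation}
\partial_xW=n\sum_iD_{ii}h(y_i),\qquad
\partial_x^2W=\frac nTB,\qquad
B=\sum_{i,j}D_{ij}^2\,\frac{h(y_i)-h(y_j)}{y_i-y_j},
\label{eq:B}
\end{equation}
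where the fraction means $h'(y_i)$ for $i=j$.
Each fraction is a mean value of $h'>0$, so $B>0$.

\paragraph*{A single change of sign.}
At fixed $x$, $\partial_xW=\pi^{-2}\int dp\,p^2F(p/T)\Phi(p)$, where
\begin{equation}
\Phi(p)=\sum_i\frac{D_{ii}\lambda_i}{\sqrt{p^2+\lambda_i^2}}
=\int_0^\infty\!\frac{ds}{\sqrt{\pi s}}\,e^{-sp^2}\sum_iD_{ii}\lambda_ie^{-s\lambda_i^2}.
\end{equation}
A sum of three exponentials has at most two zeros, and a Laplace transform has no more sign changes than the function transformed~\cite{PS}.
So $\Phi$ changes sign at most twice.

Suppose that $\Phi(0)=\sum_i\eta_iD_{ii}>0$ and $\sum_iD_{ii}\lambda_i<0$, which at $x=0$ is Eq.~(\ref{eq:cond}).
Then $\Phi$ is positive at small $p$ and negative at large $p$, and so changes sign exactly once, at some $p_0$.
It follows that $\partial_xW$ is positive at low $T$ and negative at high $T$.
For $T'>T$ the ratio $\varrho(p)=F(p/T')/F(p/T)$ increases with $p$, because $d\ln\varrho/dp=[1-F(p/T)]/T-[1-F(p/T')]/T'>0$.
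Hence $\Phi(p)[\varrho(p)-\varrho(p_0)]\leq0$, and
\begin{equation}
\partial_xW(x,T')<\varrho(p_0)\,\partial_xW(x,T).
\end{equation}
Once $\partial_xW$ has reached zero, it is therefore negative at every higher temperature.

Since $\sum_iD_{ii}\lambda_i=\Tr(\mm D)+x\Tr D^2$, this argument applies for all $x<x_\infty\equiv-\Tr(\mm D)/\Tr D^2$, which is $0.48\meV$ for the benchmark.
For each such $x$, $x_*(T)>x$ exactly when $T$ exceeds a threshold.
The choices $x=0$ and $x=0.069\meV$ give the statements about $z_c$ and $z_1$ in the main text.

\paragraph*{Ordering and CP parities.}
Let $A(T_c)=0$ at $T_c=13.8\,T_0=2.313\meV$, let $A(T_0)>0$, and write $h_i=h(m_i/T)$.
The assumptions $\mu\geq0.2\eV$ and $\sum m_\nu<0.12\eV$ give $m_i\leq0.3\mu$, and so $0.7w_i\leq d_i\leq1.3w_i$.

For inverted ordering, $h_3\leq h_1$ and $h_2\leq(m_2/m_1)h_1\leq1.02h_1$.
Since $d_1\geq0.47$ and $1.02d_2+d_3\leq0.43$, $A$ never vanishes.

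For normal ordering, $h_2\geq0.77$ at $T_c$, so that $d_2h_2-d_3h_3\geq0.13$ there. This excludes $\eta_1=\eta_2$.
If $\eta_1=-$ and $\eta_2=+$, then $d_1\geq w_1$ and $d_2\leq w_2$, and $A(T_0)>0$ requires $h(m_1/T_0)<0.49$, hence $m_1<2T_0$.
At $T_c$ this gives $d_1h_1<0.06<0.13$, so that $A(T_c)\neq0$.
Only $\eta_1=+$, $\eta_2=-$ remains.
In that case $A(T_c)$ is negative at $m_1=0$, increases up to $m_1=4\meV$ and is positive beyond, so the solution is unique.

\paragraph*{Benchmark.}
For $m_i=(2.021,\,8.893,\,50.14)\meV$ we have $d_i=(0.6712,\,0.3111,\,0.0185)$.
At $T_c$, $|y_i|=(0.873,\,3.844,\,21.7)$ and $h_i=(0.3349,\,0.7814,\,0.9868)$, so that Eq.~(\ref{eq:clock}) reads $0.2248=0.2430-0.0182$.
With $h'(y_1)=0.301$ and $h'(y_2)=0.067$,
\begin{equation}
A_1\equiv-T\frac{dA}{dT}=\sum_id_iy_ih'(y_i)=0.097,\qquad B=0.243 .
\end{equation}
The minimum $x_*\simeq-AT/B$ is then Eq.~(\ref{eq:slope}).
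At $z_1=13.9$, $T=2.498\meV$, $A=-0.0070$ and $B=0.253$, which gives $x_*=0.069\meV$.

At $x=x_0$, diagonalizing $\mm(x)$ gives $\lambda_1=3.07\meV$, $\lambda_2=-8.47\meV$, $D_{11}=0.723$ and $D_{22}=0.258$.
Then $D_{11}\lambda_1>D_{22}|\lambda_2|$, and the $\nu_3$ term is positive, so $\Phi>0$ for all $p$.
Thus $x_*<x_0$ at every temperature.

\section{Stability against clumping}\label{sec:stab}
We treat the neutrinos as a collisionless gas, as in Ref.~\cite{AZK}, and consider perturbations $\propto e^{i\mathbf k\cdot\mathbf r-i\omega t}$ that are fast compared with the expansion.
For $T<T_c$ the field is at $u=0$, where $dx/d\phi=0$.
It then decouples from the density perturbations and has the positive squared mass $2nx_0A/f^2$.

For $T>T_c$, a neutrino of energy $E$ and velocity $\mathbf v$ has $\delta E=(\lambda_iD_{ii}/E)\,\delta x$.
The Vlasov equation gives $\delta F=(dF/dE)\,\delta E\,\mathbf k\!\cdot\!\mathbf v/(\mathbf k\!\cdot\!\mathbf v-\omega)$.
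Inserting this in the field equation, and using $\partial_xW=0$ and isotropy,
\begin{equation}
\omega^2=k^2+\Big(\frac{dx}{d\phi}\Big)^2\bigg[\frac nTB-2\sum_i\int\!\frac{d^3p}{(2\pi)^3}\frac{\lambda_i^2D_{ii}^2}{E^2}\Big|\frac{dF}{dE}\Big|\frac{(\mathbf k\cdot\mathbf v)^2}{(\mathbf k\cdot\mathbf v)^2-\omega^2}\bigg].
\end{equation}
The imaginary part of this equation is $\mathrm{Im}\,\omega^2$ times a positive number.
A growing mode must therefore have $\omega^2<0$, and then the last fraction is less than one.
Replacing it by one and integrating by parts, with $d(p/E)/dp=\lambda_i^2/E^3$, we find that the bracket is at least $nK/T$, where
\begin{equation}
K=B-\sum_iD_{ii}^2\,G(y_i).
\end{equation}
If $K>0$, no mode grows at any $k$.

At fixed $x$, $K$ increases with $T$, since the mean values of $h'$ increase and $G$ decreases.
For the benchmark, $\partial_xW=+0.010\,n$ at $x=0.45\meV$ and $T=1.5T_c$.
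By Sec.~\ref{sec:thermal}, $x_*<0.45\meV$ for all $T\leq1.5T_c$.
It is thus enough to bound $K$ in the two cases of Table~\ref{tab:K}, where we take each factor at its least favourable end and drop positive terms.
In both cases $K>0$, so the whole trajectory is stable.

\begin{table}[h]
\caption{\label{tab:K}Lower bounds on the contributions to $K$. In both rows $D_{11}\geq0.671$, $D_{22}\leq0.312$ and $D_{33}\leq0.02$.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$T$ & $x$ [meV] & $y_1$ & $|y_2|$ & $D_{12}^2$ & $\nu_1$ & $\nu_1$--$\nu_2$ & $\nu_2$ & $\nu_3$ & $K$\\ \hline
$T_c$ & $\leq0.45$ & $0.87$--$1.01$ & $3.78$--$3.85$ & $\geq0.202$ & $0.042$ & $0.092$ & $-0.116$ & $-0.004$ & $>0.01$\\
$1.5T_c$ & $\leq1.5$ & $0.58$--$0.89$ & $2.44$--$2.57$ & $\geq0.186$ & $0.066$ & $0.095$ & $-0.097$ & $-0.003$ & $>0.06$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Motion of the field}\label{sec:motion}
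\paragraph*{Sterile states.}
Non-resonant production~\cite{DW} scales as $M\sin^22\theta$.
Rescaling the result of Ref.~\cite{Yin} gives a fraction $f_s\simeq120\,u_{\rm in}^2\sim10^{-6}$ of a thermal population.
The sterile mass rises by $m_D^2/2M$, which adds $f_s(M/2\mu)\,h(M/T)$ to $A$.
This is about $6\%$ of the active term at $T\gg M$ and less later, and it shifts $z_c$ by $10^{-3}$.

\paragraph*{Leaving the origin.}
For $T\gg m_3$, the $x$-dependent part of $W$ is $T^2\,\Tr\,\mm(x)^2/24$. In conformal time $\tau$,
\begin{equation}
u''+2\frac{a'}{a}u'=-\frac{(aT)^2}{24f^2}\,\partial_u\Tr\,\mm(x)^2 .
\end{equation}
Since $aT$ is constant, this is damped motion in a fixed potential, proportional to $(x-x_\infty)^2$.
A field released near $x=0$ can neither return to $u=0$ nor pass $2x_\infty<x_0$.
In the radiation era $u=u_{\rm in}\sinh(k\tau)/k\tau$, with $k^2=(aT)^2x_0|\Tr\,\mm D|/6f^2$, and the field rolls off at $k\tau\simeq12$.
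This happens at $T\simeq0.6\,\mathrm{keV}\,(10^{11}\GeV/f)$, or, including matter, at $z\simeq1500$ for $f=1.6\times10^{14}\GeV$.
The oscillation about $x_*$ then decays as $1/a$ while the neutrinos are relativistic.

\paragraph*{Passing the transition.}
Near $T_c$, $W\simeq n[Ax+Bx^2/2T]$ up to a constant, with $A=A_1H_c(t-t_c)$ and $x\simeq x_0u^2$. Therefore
\begin{equation}
\ddot u+3H\dot u+\Omega^3(t-t_c)\,u+2bu^3=0,\qquad
\Omega^3=\frac{2nA_1x_0H_c}{f^2},\qquad b=\frac{nBx_0^2}{T_cf^2}.
\end{equation}
With $H_c=4.1\times10^{-32}\eV$, $\Omega/H_c=3.4\times10^3\,(10^{11}\GeV/f)^{2/3}$.
The equation of motion of Ref.~\cite{Yin} has the same expansion about its critical point.
There $\Omega^3=m^2H\,d\ln\epsilon/d\ln T\simeq2.7m^2H$ in their notation, or $\Omega\simeq25H$.
This rate corresponds to $f=1.6\times10^{14}\GeV$.

For $\Omega\gg H$, the variables $\xi=\Omega(t-t_c)$ and $U=u\sqrt b/\Omega$ obey the Painlev\'e equation $U''+\xi U+2U^3=0$.
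We use its connection formula~\cite{DLMF}.
Consider a real solution that oscillates about $\pm\sqrt{-\xi/2}$ with amplitude $\rho\,(-2\xi)^{-1/4}$ as $\xi\to-\infty$, and about zero with amplitude $d\,\xi^{-1/4}$ as $\xi\to+\infty$.
Then $\pi\rho^2=\ln[(1+|s|^2)/(2|\mathrm{Im}\,s|)]$, where $s$ is a complex number with $|s|^2=e^{\pi d^2}-1$.

A field that follows the minimum has $\rho=0$, which forces $|s|=1$ and $d^2=\ln2/\pi$.
Thus $\langle u^2\rangle=d^2\Omega^3/(2b\omega)$, where $\omega=\Omega\sqrt\xi$.
Afterwards $a^3\omega\langle u^2\rangle$ is an adiabatic invariant, so that
\begin{equation}
\langle x\rangle=\frac{\ln2}{\pi}\,\frac{A_1}{B}\,T_c\,\frac{H_c}{\omega}\Big(\frac{1+z}{1+z_c}\Big)^3 ,
\end{equation}
which is Eq.~(\ref{eq:ring}).
It was evaluated with $A=0.012$, $0.052$ and $0.35$ at $z=11.3$, $8.1$ and $0$.
The oscillation left from the initial roll carries at most about $1\%$ of this invariant.
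We estimate that it changes $\langle x\rangle$ by up to $20\%$ at the largest $f$, and by less at smaller $f$.

\section{The vacuum potential}\label{sec:vacuum}
\paragraph*{All orders.}
Each power of $y_0$ brings one factor $e^{\pm iu}$, and vacuum diagrams are even in the $y_0$ of each copy.
The $Z_N$ symmetry then allows only the harmonics $2jNu$, with integer $j$, and these need $2jN$ powers of $y_0$.
Momenta between the weak scale and a cutoff $\Lambda$ contribute at most of order $y_0^{18}\Lambda^4\sim10^{-212}\Lambda^4$ for $N=9$.
The potential is dominated by the neutrino loop at low momenta, where further loops are suppressed by the Fermi constant or by $1/f^2$.

\paragraph*{One loop.}
Let $\mathcal M$ be the real $5\times5$ mass matrix of one copy.
Its vacuum energy is $-2\,\mathrm{Re}\int_p\ln\det(\mathcal M+ip)$, with $\int_p=\int d^4p/(2\pi)^4$ over Euclidean momenta.
Eliminating the active block gives, exactly,
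\begin{equation}
\frac{\det(\mathcal M+ip)}{\det(\mathcal M+ip)|_{u=0}}=1+\zeta\sin^2u,\qquad
\zeta(p)=\frac{m_0^2\,(\mu+ip)}{M^2+p^2-i\mu p}\sum_i\frac{w_i}{\lambda_i+ip}.
\end{equation}
With $r=\zeta/(1+\sqrt{1+\zeta})^2$, one has $1+\zeta\sin^2u=(1-2r\cos2u+r^2)/(1-r)^2$.
Its logarithm is $-2\sum_{l\geq1}r^l\cos(2lu)/l$ plus a constant.
The sum over copies keeps only $l=jN$:
\begin{equation}
V=\mathrm{const}+\sum_{j\geq1}\frac4j\cos(2jNu)\;\mathrm{Re}\!\int_pr^{jN}.
\end{equation}

To bound this, note that
\begin{equation}
|\zeta|\leq\frac{x_0w_1}{\sqrt{m_1^2+p^2}}+\frac{x_0(1-w_1)}{\sqrt{m_2^2+p^2}}+\frac{x_0}{\mu}\frac{M^2}{M^2+p^2}\leq0.562 ,
\end{equation}
so that $|r|\leq|\zeta|/(1+\sqrt{1-|\zeta|})^2\leq0.362|\zeta|$. The integrals needed are
\begin{equation}
\int_p\frac{1}{(m^2+p^2)^{N/2}}=\frac{m^{4-N}}{4\pi^2(N-2)(N-4)},\qquad
\int_p\frac{M^{2N}}{(M^2+p^2)^N}=\frac{M^4}{16\pi^2(N-1)(N-2)} .
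\end{equation}
For $N=9$, Minkowski's inequality applied to the three terms gives
\begin{equation}
4\int_p|r|^9\leq4\,[0.362\,(0.307+0.065+0.072)]^9\meV^4<3\times10^{-19}\eV^4 .
\end{equation}
The terms $j\geq2$ are smaller by a factor $|r|^9<10^{-6}$.

Finally, $\cos2Nu$ is the Chebyshev polynomial of degree $N$ in $1-2x/x_0$, whose slope is at most $N^2$.
Hence $|dV/dx|\leq(2N^2/x_0)\times3\times10^{-19}\eV^4$, which changes $A$ by less than $0.04\,(1+z)^{-3}$.
This moves $z_c$ by about $0.002$ and leaves $A$ positive today.

\paragraph*{Coupling to ordinary matter.}
The symmetry does not forbid an operator $\sin^2u\,|H|^2$, which shifts the weak scale by $\delta v/v\sim y_0^2\Lambda^2/(8\pi^2m_h^2)$.
We take $\Lambda\lesssim10^6\GeV$ in this loop.
Then $\delta v/v\lesssim2\times10^{-18}$, and ordinary matter does not affect the field.

\section{Supernovae and clusters}\label{sec:local}
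\paragraph*{Conversion.}
The mass $\mu$ splits the sterile pair by $2M\mu$ in squared mass, so $\nu_e$ crosses two nearby levels.
For a linear potential its survival probability is the product of the two Landau--Zener factors~\cite{DO}.
The exponents are proportional to the squared off-diagonal entries of $\mathcal M^2$, which add up to $M^2m_D^2=X^2/4$.
The survival probability is thus the same function of $X$ as in Ref.~\cite{Mori}.
For $\delta m^2=15\eV^2$ and $E=10$~MeV, the inner resonance moves by only about $10^{-3}$ in electron fraction at $10^{10}\,\mathrm{g\,cm^{-3}}$.
The outer resonance lies at $4\times10^7\,\mathrm{g\,cm^{-3}}$, outside the stalled shock.

\paragraph*{Back-reaction.}
Neutrinos with chemical potential $\mu_\nu$ give the field a squared mass of order $m_0^2\mu_\nu^2/(4\pi^2f^2)$.
For $\mu_\nu=200$~MeV in a core of radius $10$~km, we estimate a relative displacement of $2\times10^{-3}\,(10^{10}\GeV/f)^2$.
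This sets the lower end of our range of $f$.

\paragraph*{Clustering.}
In the benchmark only an excess of $\nu_2$ could turn the mixing on again.
In a static well, bound orbits have occupation at most $1/2$, and unbound ones keep their initial occupation.
The density of $\nu_2$ is therefore enhanced by at most $1+(q^2\ln2/2+q^3/6)/I$, with $q=m_2v_{\rm esc}/T_0$, and that of $\nu_1$ is not reduced.
Even for an escape speed $v_{\rm esc}=6000\,\mathrm{km\,s^{-1}}$ the enhancement is below $1.33$.
Including the vacuum term, $A\geq0.645-0.414-0.04>0$, and the mixing stays off.

\end{document}
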